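\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\SY}{{\mathbb{SY}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Pieri-type formulas, one box at a time]
{Pieri-type formulas for maximal isotropic Grassmannians, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Pieri-type formulas for the odd orthogonal and symplectic
Grassmannians of maximal isotropic subspaces by one short induction.
Each multiplicity is made the constant term of an explicit product of linear
factors, and adding a box to a diagram changes at most two of these factors.
The powers of 2 come from the divided difference of $(1-x)(1+y)$, which is 2.
\end{abstract}

\maketitle

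\section*{Introduction}

This paper gives a short proof of the rule for multiplying a Schubert class by
a special Schubert class on a maximal isotropic Grassmannian.
The odd orthogonal and symplectic cases are proved together.
Beyond the Bruhat decomposition, we use only the theorem of
Bernstein--Gelfand--Gelfand~\cite{BGG} and Demazure~\cite{D73,D74} that, on any
$G/P$, divided differences compute the coordinates of a class in the Schubert
basis.

The rule is due to Hiller and Boe~\cite{HB}, who derived it from Chevalley's
formula.
It also follows from Morris's product formula for Schur
$Q$-functions~\cite{Morris}, once these are identified with Schubert
classes~\cite{P91}.
Sottile~\cite{Sottile} proved it by counting the points in a triple
intersection of Schubert varieties, a method streamlined and extended by Buch,
Kresch, and Tamvakis~\cite{BKT} and by Buch and Ravikumar~\cite{BR}.
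Those proofs find equations for the union of the subspaces in an intersection
of two Schubert varieties, and then determine which of these subspaces contain
a general vector of the union.
We need neither step, nor any argument involving general position.

The proof closest to ours is that of Pragacz and Ratajski~\cite{PR}
(see also~\cite[\S 6]{P96}), and the idea of using the Leibniz rule for divided
differences is theirs.
They expand the iterated Leibniz rule as a sum over subwords of a reduced word,
decide which terms survive, and evaluate those terms.
We replace this analysis by an inductive hypothesis which records each
coefficient as a polynomial, not only its constant term.
The Leibniz rule is then applied just once.

Up to a Weyl group action, our polynomials are skew divided differences in the
sense of Macdonald~\cite{Macdonald}.
For related treatments of Pieri's formula in type $A$, see Liu~\cite{Liu} and
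Samuel~\cite{Samuel24}.
The product form of these polynomials was suggested by the linear and quadratic
equations in~\cite{Sottile}, and by the equivariant use of such equations by
Li and Ravikumar~\cite{LR}.
Samuel~\cite[\S 2.3]{Samuel26} has a closely related product formula, whose
proof takes the Pieri multiplicities as known.
Our contribution is the observation that such a formula can be verified
directly, so that it yields those multiplicities.
\smallskip

Section 1 fixes notation, states the Pieri-type formulas, and deduces them from
an identity of polynomials.
Section 2 translates the theorem of~\cite{BGG,D73,D74} into the language of
diagrams, and Section 3 proves the identity.

\section{Schubert classes on maximal isotropic Grassmannians}

Let $V$ be a complex vector space with basis $e_{-n},\ldots,e_n$ and a
symmetric bilinear form.
Let $W$ have a basis indexed in the same way, but without $e_0$, and an
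alternating form.
In both spaces, assume that $e_i$ pairs nontrivially with $e_j$ exactly when
$i+j=0$.
Write $B_n$ and $C_n$ for the varieties of isotropic $n$-planes in $V$ and in
$W$.

As in~\cite{Sottile}, $\SY_n$ is the set of integer sequences
$\lambda_1>\cdots>\lambda_n$ with
$\{|\lambda_1|,\ldots,|\lambda_n|\}=\{1,\ldots,n\}$.
Call the positive entries of $\lambda$ its {\em parts}, and let $|\lambda|$ be
their sum.
The conditions
$$
\dim H\cap\Span{e_{\lambda_j},\ldots,e_n}\ \geq\ j
\qquad (1\leq j\leq n)
$$
define a Schubert variety of codimension $|\lambda|$ in each of $B_n$ and $C_n$.
The classes $P_\lambda\in H^*B_n$ and $Q_\lambda\in H^*C_n$ of these varieties
are bases over ${\mathbb Z}$.

We name $\lambda$ by its parts and identify it with its {\em diagram}, the
left-justified array of boxes whose row lengths are the parts.
Thus a diagram always has distinct row lengths, each at most $n$.
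The {\em special} classes $p_m$ and $q_m$ are those whose diagram is one row of
$m$ boxes.
Let $\lambda'_k$ be the length of column $k$, with $\lambda'_{n+1}=0$.
Then
\begin{equation}\label{eq:step}
\lambda'_k-\lambda'_{k+1}\ =\
\begin{cases}1&\text{if $k$ is a part of $\lambda$,}\\
             0&\text{otherwise.}\end{cases}
\end{equation}

When $\mu\subset\lambda$, the boxes of $\lambda$ outside $\mu$ form
$\lambda/\mu$.
We say $\lambda/\mu$ is a {\em skew row} if $\mu\subset\lambda$ and no column
contains two of these boxes, that is, if $\lambda'_k-\mu'_k\in\{0,1\}$ for all
$k$.
Let $\delta(\lambda/\mu)$ be the number of components of $\lambda/\mu$, where
boxes with a common edge or vertex are connected.
Let $\varepsilon(\lambda/\mu)$ be the number of components avoiding the first
column.
By~\eqref{eq:step}, boxes of a skew row in adjacent columns always touch.
So {\em the components of a skew row correspond to the maximal runs of
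consecutive columns that it occupies}.

\begin{thm}[Pieri-type Formula]\label{thm:pieri}
Let $\mu\in\SY_n$ and $1\leq m\leq n$. Then
$$
P_\mu\cdot p_m\ =\ \sum_\lambda 2^{\delta(\lambda/\mu)-1}\,P_\lambda
\qquad\text{and}\qquad
Q_\mu\cdot q_m\ =\ \sum_\lambda 2^{\varepsilon(\lambda/\mu)}\,Q_\lambda,
$$
both sums over those $\lambda\in\SY_n$ for which $\lambda/\mu$ is a skew row
with $m$ boxes.
\end{thm}

\begin{ex}
Take $n=4$, $\mu=(3,1)$, and $m=2$.
The two skew rows occupy columns $\{2,4\}$ and $\{1,2\}$, so
$$
P_{(3,1)}\cdot p_2\ =\ 2P_{(4,2)}+P_{(3,2,1)}
\quad\text{and}\quad
Q_{(3,1)}\cdot q_2\ =\ 4Q_{(4,2)}+Q_{(3,2,1)}.
$$
\end{ex}

Let $R={\mathbb Q}[x_1,\ldots,x_n]$, and let $\Lambda\subset R$ be the ring of
symmetric polynomials.
To treat both cases at once, we use the notation
$$
\begin{array}{c|ccc}
   &\sigma_\lambda&r&\alpha_1\\\hline
B_n&P_\lambda&\delta&x_1\\
C_n&Q_\lambda&\varepsilon&2x_1
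\end{array}
$$
Let $s_1$ act on $R$ by changing the sign of $x_1$.
For $1<i\leq n$, let $s_i$ exchange $x_{i-1}$ and $x_i$, and put
$\alpha_i:=x_i-x_{i-1}$.
The {\em divided differences} $\partial_if:=(f-s_if)/\alpha_i$ obey the Leibniz
rule
\begin{equation}\label{eq:leibniz}
\partial_i(fh)\ =\ (\partial_if)\,h+(s_if)\,\partial_ih.
\end{equation}

Write $\mu\pm\square_i$ for the result of lengthening or shortening column $i$
of $\mu$ by one box.
This need not be a diagram.
The next lemma is standard, and is derived from~\cite{BGG,D73,D74} in
Section 2.

\begin{lemma}\label{lem:operators}
There are linear maps $\partial_\lambda\colon\Lambda\to R$ for
$\lambda\in\SY_n$, with $\partial_\emptyset g=g$, such that
\begin{enumerate}
\item[(a)] $\partial_i\partial_\mu=\partial_{\mu+\square_i}$ if $\mu+\square_i$
is a diagram, and $\partial_i\partial_\mu=0$ otherwise;
\item[(b)] $\chi(g):=\sum_\lambda(\partial_\lambda g)(0)\,\sigma_\lambda$
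defines a ring homomorphism from $\Lambda$ onto the rational cohomology of
$B_n$ (respectively $C_n$).
\end{enumerate}
\end{lemma}

Call $k\in\{1,\ldots,n\}$ {\em free} for a skew row $\lambda/\mu$ if
$\lambda/\mu$ occupies neither column $k$ nor column $k+1$.
Define
$$
F_{\lambda/\mu}\ :=\ 2^{r(\lambda/\mu)}\prod_{k\ \text{free}}(1\pm x_k),
$$
with the minus sign exactly when $k$ is a part of $\lambda$.
Set $F_{\lambda/\mu}:=0$ if $\mu$ is not a diagram or $\lambda/\mu$ is not a
skew row.
In Section 3 we prove:

\begin{thm}\label{thm:identity}
Let $c=(1+x_1)\cdots(1+x_n)$.
For all $g\in\Lambda$ and $\lambda\in\SY_n$,
$$
\partial_\lambda(c\,g)\ =\ \sum_{\mu\in\SY_n}F_{\lambda/\mu}\;\partial_\mu g.
$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
Choose $g\in\Lambda$ with $\chi(g)=\sigma_\mu$.
Then $(\partial_\nu g)(0)$ is $1$ for $\nu=\mu$ and $0$ for all other $\nu$.
Taking constant terms in Theorem~\ref{thm:identity} gives
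\begin{equation}\label{eq:total}
\chi(c)\cdot\sigma_\mu\ =\ \chi(c\,g)\ =\
\sum_{\lambda/\mu\ \text{skew row}}2^{r(\lambda/\mu)}\,\sigma_\lambda .
\end{equation}
The case $\mu=\emptyset$ shows that $\chi(c)$ is $1+2p_1+\cdots+2p_n$ on $B_n$
and $1+q_1+\cdots+q_n$ on $C_n$.
Now compare the terms of codimension $|\mu|+m$ in~\eqref{eq:total}, dividing by
$2$ in the case of $B_n$.
The resulting formulas hold integrally, as the cohomology has no torsion.
\end{proof}

\section{The divided differences of a symmetric polynomial}

Let $G$ be a connected complex semisimple group with opposite Borel subgroups
${\mathcal B},{\mathcal B}^-$ meeting in the torus $T$, and let
${\mathcal P}\supset{\mathcal B}$ be parabolic.
Write ${\mathcal W}\supset{\mathcal W}_{\mathcal P}$ for the Weyl groups of $G$
and ${\mathcal P}$.
Let $R$ be the symmetric algebra over ${\mathbb Q}$ of the character group of
$T$.
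Each simple root $\alpha_i$, with its reflection $s_i$, gives an operator
$\partial_i$ on $R$ as above.
Recall that if $w$ is the shortest element of $w{\mathcal W}_{\mathcal P}$,
then the orbit ${\mathcal B}^-w{\mathcal P}/{\mathcal P}$ has codimension equal
to the length of $w$.
Let $\sigma_w$ be the class of its closure.

\begin{prop}[{\cite[\S\S 3--5]{BGG}, \cite{D73,D74}}]\label{prop:BGG}
\mbox{}
\begin{enumerate}
\item[(a)]
The composite $\partial_{i_1}\cdots\partial_{i_l}$ is zero unless the word
$s_{i_1}\cdots s_{i_l}$ is reduced.
For a reduced word it depends only on the product $w$, and is written
$\partial_w$.
\item[(b)]
The map $g\mapsto\sum_w(\partial_wg)(0)\,\sigma_w$, summed over the shortest
representatives of ${\mathcal W}/{\mathcal W}_{\mathcal P}$, is a ring
homomorphism from $R^{{\mathcal W}_{\mathcal P}}$ onto
$H^*(G/{\mathcal P},{\mathbb Q})$.
\end{enumerate}
\end{prop}

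\begin{proof}[Proof of Lemma~\ref{lem:operators}]
Let $G$ be $SO(V)$ or $Sp(W)$.
Let ${\mathcal B}$ be the stabilizer of the subspaces $\Span{e_{-n},\ldots,e_j}$
and ${\mathcal B}^-$ that of the subspaces $\Span{e_j,\ldots,e_n}$.
The Schubert variety indexed by $\lambda$ is the closure of the
${\mathcal B}^-$-orbit of $H_\lambda:=\Span{e_{\lambda_1},\ldots,e_{\lambda_n}}$.
Let ${\mathcal P}$ be the stabilizer of $H_\emptyset$, and let $x_k$ be the
character by which $T$ acts on $e_{-k}$.
Then the $\alpha_i$ and $s_i$ are those of Section 1,
${\mathcal W}_{\mathcal P}$ is generated by $s_2,\ldots,s_n$, and
$R^{{\mathcal W}_{\mathcal P}}=\Lambda$.

The group ${\mathcal W}$ of signed permutations acts transitively on the
$H_\lambda$, hence on diagrams.
Let $w_\lambda$ be the shortest element taking $\emptyset$ to $\lambda$.
Then $\sigma_{w_\lambda}=\sigma_\lambda$, and $w_\lambda$ has length $|\lambda|$.
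Define $\partial_\lambda$ to be the restriction of $\partial_{w_\lambda}$ to
$\Lambda$, so that (b) is Proposition~\ref{prop:BGG}(b).

For (a), note that $s_1$ inserts or deletes the part $1$, while for $i>1$ the
reflection $s_i$ exchanges $i-1$ and $i$ among the parts.
If $\mu+\square_i$ is a diagram, it therefore equals $s_i\mu$.
As $s_iw_\mu$ has length at most $|\mu|+1$, it must be $w_{\mu+\square_i}$, and
so $\partial_i\partial_\mu=\partial_{\mu+\square_i}$.
If $\mu+\square_i$ is not a diagram, then $|s_i\mu|\leq|\mu|$.
Either $s_iw_\mu$ is shorter than $w_\mu$ and $\partial_i\partial_{w_\mu}=0$, or
it has length $|\mu|+1$ and is not shortest in its coset.
In the latter case it has a reduced word ending in some $s_j$ with $j>1$, and
$\partial_j$ annihilates $\Lambda$.
\end{proof}

\section{A Pieri-type Leibniz rule}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
We induct on $|\lambda|$.
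For $\lambda=\emptyset$, both sides are $c\,g$.
Otherwise choose $i$ so that $\lambda^-:=\lambda-\square_i$ is a diagram, for
instance the smallest part of $\lambda$.
Write $\mu^-:=\mu-\square_i$ for every $\mu$.
Apply $\partial_i$ to the identity for $\lambda^-$.
By~\eqref{eq:leibniz} and Lemma~\ref{lem:operators}(a), it remains to show for
each diagram $\mu$ that
\begin{equation}\label{eq:rec}
F_{\lambda/\mu}\ =\ \partial_iF_{\lambda^-/\mu}\ +\ s_iF_{\lambda^-/\mu^-}.
\end{equation}

Call $i-1$ and $i+1$ the {\em neighbors} of $i$.
When $i=1$, every mention of $i-1$ is to be omitted.
Put $d_k:=\lambda'_k-\mu'_k$ for $1\leq k\leq n+1$.
All three terms of~\eqref{eq:rec} vanish unless $d_k\in\{0,1\}$ for every
$k\neq i$, so assume this.
Since $i$ is a part of $\lambda$ and $i-1$ is not, \eqref{eq:step} gives
$$
d_i-d_{i+1}\ =\ 1-(\mu'_i-\mu'_{i+1})
\qquad\text{and}\qquad
d_i-d_{i-1}\ =\ \mu'_{i-1}-\mu'_i .
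$$
These differences lie in $\{0,1\}$.
Both vanish exactly when $i$ is a part of $\mu$ and $i-1$ is not, that is, when
$\mu^-$ is a diagram.
This leaves three cases.
\smallskip

{\em Case 1: $\mu^-$ is a diagram.}
Here $d_{i-1}=d_i=d_{i+1}$.
So $\lambda/\mu$ and $\lambda^-/\mu^-$ are skew rows occupying the same
columns, and $i-1$ is free if and only if $i$ is.
As $\lambda=s_i\lambda^-$, we get $F_{\lambda/\mu}=s_iF_{\lambda^-/\mu^-}$.
Moreover $\partial_iF_{\lambda^-/\mu}=0$.
Indeed, if $d_i=0$ then $\mu\not\subset\lambda^-$.
If $d_i=1$ then the neighboring columns are occupied, so $F_{\lambda^-/\mu}$
involves neither $x_{i-1}$ nor $x_i$.
\smallskip

{\em Case 2: $\mu^-$ is not a diagram and $d_i=2$.}
Now $\lambda/\mu$ is not a skew row.
As $\lambda^-/\mu$ occupies column $i$, again $F_{\lambda^-/\mu}$ involves
neither $x_{i-1}$ nor $x_i$.
All terms of~\eqref{eq:rec} vanish.
\smallskip

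{\em Case 3: $\mu^-$ is not a diagram and $d_i=1$.}
The skew row $\lambda/\mu$ comes from the skew row $\lambda^-/\mu$ by adding a
box in column $i$, and some neighboring column is empty.
Write $F_{\lambda^-/\mu}=f\cdot h$, where $f$ is the product of those linear
factors which involve $x_{i-1}$ or $x_i$.
These are exactly the factors lost when the box is added.
Hence
$$
\partial_iF_{\lambda^-/\mu}\ =\ (\partial_if)\,h
\qquad\text{and}\qquad
F_{\lambda/\mu}\ =\ 2^{\,r(\lambda/\mu)-r(\lambda^-/\mu)}\,h .
$$
The possibilities are as follows.
\begin{center}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|c}
 &empty neighbors&the added box&$f$&$\partial_if$\\\hline
$i>1$&$i-1$ only&extends a component&$1-x_{i-1}$&$1$\\
$i>1$&$i+1$ only&extends a component&$1+x_i$&$1$\\
$i>1$&both&is a new component&$(1-x_{i-1})(1+x_i)$&$2$\\
$i=1$&$2$&is a new component&$1+x_1$&$2x_1/\alpha_1$
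\end{tabular}
\end{center}
The last entry is $2$ for $B_n$ and $1$ for $C_n$, and a component in the first
column is counted by $\delta$ but not by $\varepsilon$.
So $\partial_if=2^{\,r(\lambda/\mu)-r(\lambda^-/\mu)}$ in every line, which
proves~\eqref{eq:rec}.
\end{proof}

\begin{ex}
For $C_2$, applying $\partial_1$, $\partial_2$, $\partial_1$ in turn to $c\,g$
gives
\begin{align*}
\partial_{(1)}(c\,g)\ &=\ (1+x_2)\,g+(1-x_1)(1+x_2)\,\partial_{(1)}g,\\
\partial_{(2)}(c\,g)\ &=\ g+2\,\partial_{(1)}g+(1+x_1)(1-x_2)\,\partial_{(2)}g,\\
\partial_{(2,1)}(c\,g)\ &=\ \partial_{(1)}g+(1-x_2)\,\partial_{(2)}g
   +(1-x_1)(1-x_2)\,\partial_{(2,1)}g.
\end{align*}
The constant terms of the coefficients show that $q_1\cdot q_1=2q_2$ and
$q_1\cdot q_2=Q_{(2,1)}$, as expected for a three-dimensional quadric.
\end{ex}

\noindent{\bf Remarks.}
\begin{enumerate}
\item
The free indices of $\lambda/\mu$ are the numbers $|\lambda_j|$ with
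$\lambda_j=\mu_j$.
In~\cite{Sottile}, each of these gives a linear equation, and each component
counted by $r$ gives a quadratic equation, satisfied by all the subspaces in an
intersection of two Schubert varieties.
Correspondingly, $F_{\lambda/\mu}$ has a factor $1\pm x_k$ for each of the
former and a factor $2$ for each of the latter.
Our proof neither uses nor recovers that geometric description.

\item
Only the constant term of $F_{\lambda/\mu}$ enters Theorem~\ref{thm:pieri}, but
the induction needs the whole polynomial.
In Case 3, the linear factors present at one stage produce the multiplicity at
the next.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand,
{\em Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys {\bf 28} (1973), no.~3, 1--26.

\bibitem{BKT}
A.~S. Buch, A.~Kresch, and H.~Tamvakis,
{\em Quantum Pieri rules for isotropic Grassmannians},
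Invent. Math. {\bf 178} (2009), 345--405.

\bibitem{BR}
A.~S. Buch and V.~Ravikumar,
{\em Pieri rules for the $K$-theory of cominuscule Grassmannians},
J. Reine Angew. Math. {\bf 668} (2012), 109--132.

\bibitem{D73}
M.~Demazure,
{\em Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. {\bf 21} (1973), 287--301.

\bibitem{D74}
M.~Demazure,
{\em D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.

\bibitem{HB}
H.~Hiller and B.~Boe,
{\em Pieri formula for $SO_{2n+1}/U_n$ and $Sp_n/U_n$},
Adv. Math. {\bf 62} (1986), 49--67.

\bibitem{LR}
C.~Li and V.~Ravikumar,
{\em Equivariant Pieri rules for isotropic Grassmannians},
Math. Ann. {\bf 365} (2016), 881--909.

\bibitem{Liu}
R.~I. Liu,
{\em Twisted Schubert polynomials},
arXiv:1905.12839.

\bibitem{Macdonald}
I.~G. Macdonald,
{\em Notes on Schubert Polynomials},
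LACIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Morris}
A.~O. Morris,
{\em A note on the multiplication of Hall functions},
J. London Math. Soc. {\bf 39} (1964), 481--488.

\bibitem{P91}
P.~Pragacz,
{\em Algebro-geometric applications of Schur $S$- and $Q$-polynomials},
in Topics in Invariant Theory, Lecture Notes in Math. 1478, Springer, 1991,
130--191.

\bibitem{P96}
P.~Pragacz,
{\em Symmetric polynomials and divided differences in formulas of intersection
theory},
in Parameter Spaces, Banach Center Publ. 36, 1996, 125--177.

\bibitem{PR}
P.~Pragacz and J.~Ratajski,
{\em Pieri type formula for isotropic Grassmannians; the operator approach},
Manuscripta Math. {\bf 79} (1993), 127--151.

\bibitem{Samuel24}
M.~J. Samuel,
{\em A Molev--Sagan type formula for double Schubert polynomials},
arXiv:2401.11060.

\bibitem{Samuel26}
M.~J. Samuel,
{\em Triple Schubert calculus in classical Lie types},
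arXiv:2612.17693.

\bibitem{Sottile}
F.~Sottile,
{\em Pieri-type formulas for maximal isotropic Grassmannians via triple
intersections},
Colloq. Math. {\bf 82} (1999), 49--63; arXiv:math/9706217.

\end{thebibliography}

\end{document}
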